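# Rigorous bounds on the phase diagram of the unitary polarized Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The case for a partially polarized phase of the unitary Fermi gas has so far relied on a measured or simulated value of the Bertsch parameter $\xi$, and variational states locate the onset of full polarization from one side only. We remove both limitations with an inequality that bounds the interaction energy by the two momentum distributions. We prove that $\xi>0.206$, that the gas is fully polarized for $\mu_\downarrow<-\mu_\uparrow$, and that it is partially polarized for $-0.60\le\mu_\downarrow/\mu_\uparrow\le-0.412$. The polaron energy is at least $-E_F$. No experimental or Monte Carlo input is used.

## 1. Introduction

An attractive Fermi gas with unequal spin populations cannot pair all of its atoms. It may separate into a balanced superfluid and an ideal gas of excess atoms, or it may form a phase containing both species in unequal proportions. At infinite scattering length the outcome depends only on the ratio $\eta=\mu_\downarrow/\mu_\uparrow$ of the chemical potentials.

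Chevy [1] and Bulgac and Forbes [2] argued for the second scenario by comparing two thresholds. A trial state for a single impurity shows that minority atoms enter the majority Fermi sea at a ratio $\eta_\beta<-0.60$ [1]. The balanced gas overtakes the ideal gas only at $\eta_c=(2\xi)^{3/5}-1$. If $\xi>0.109$, another phase must lie in between. The inputs have since been refined: the polaron energy is close to $-0.616E_F$ [3,4], and $\xi\simeq0.37$ [5,6].

This argument leaves three points open. It needs a lower bound on $\xi$, which no trial state can provide. It gives no lower bound on $\eta_\beta$, since a calculation with one impurity does not exclude the binding of many. Finally, it takes for granted the passage from one impurity to a finite density.

Some lower bounds are known. Moser and Seiringer proved the stability of the $N+1$ body problem [7] and bounded the energy of one impurity in a Fermi sea by $-CE_F$, with an unspecified constant $C$ [8]. Recently Goto [9] proved stability for arbitrary populations, using Lieb's spin-reflection positivity [10]. At unitarity her theorem states that the energy is non-negative, that is, $\xi\ge0$. To our knowledge, no positive lower bound on $\xi$ and no finite lower bound on $\eta_\beta$ have been proved.

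In what follows we settle the three points. We first define the thresholds and state the result. We then derive the lower bounds on the energy, return to the single impurity, and draw the consequences for trapped clouds. The passage to a finite impurity density is proved in the appendix.

## 2. Phase diagram of the homogeneous gas

We set $\hbar=2m=1$ and regularize the interaction on a periodic cubic lattice of step $\ell$ and volume $V$:

$$
H=\sum_{k,\sigma}\epsilon_k\,c^\dagger_{k\sigma}c_{k\sigma}-u\,\ell^3\sum_x\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow(x),
\qquad \psi_\sigma(x)=\frac1{\sqrt V}\sum_ke^{ik\cdot x}c_{k\sigma}.\tag{1}
$$

The dispersion and the unitary value of the coupling are

$$
\epsilon_k=\sum_{i=1}^3\epsilon_i(k),\qquad \epsilon_i(k)=\frac{2(1-\cos k_i\ell)}{\ell^2},\qquad \frac1u=\int_k\frac1{2\epsilon_k},\tag{2}
$$

where $\int_k=\int d^3k/(2\pi)^3$ runs over the Brillouin zone. There we have $4k^2/\pi^2\le\epsilon_k\le k^2$.

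Let $\Omega=H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$. The pressure $P_\ell(\mu_\uparrow,\mu_\downarrow)$ is the limit, as $V\to\infty$, of minus the lowest eigenvalue of $\Omega/V$. It is non-negative, convex, symmetric and non-decreasing. Dimensional analysis gives

$$
P_\ell(t\mu_\uparrow,t\mu_\downarrow)=t^{5/2}P_{\ell\sqrt t}(\mu_\uparrow,\mu_\downarrow).\tag{3}
$$

Section 3.2 bounds $P_\ell$ uniformly for small $\ell$. Every sequence $\ell\to0$ therefore has a subsequence along which $P_\ell$ converges locally uniformly, and we call $P$ any such limit. Universality is the statement that $P$ is unique, in which case it is homogeneous by (3). We do not need to assume this, because all our bounds hold for every limit.

Take $\mu_\uparrow=1$ and $\mu_\downarrow=\eta\le1$. Let $P_0(\mu)=\mu^{5/2}/15\pi^2$ be the pressure of the one-component ideal gas, and set $g(\eta)=P(1,\eta)/P_0(1)$. Two states serve as references.

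1. *Fully polarized gas.* The majority Fermi sea is an eigenstate of $\Omega$, so $g\ge1$. We denote by $\eta_\beta$ the largest $\eta$ for which $g=1$.

2. *Balanced gas.* Convexity and symmetry give $g\ge g_{\rm SF}$, where $g_{\rm SF}(\eta)=P(\bar\mu,\bar\mu)/P_0(1)$ and $\bar\mu=(1+\eta)/2$. We denote by $\eta_\alpha\le1$ the smallest $\eta$ for which $g=g_{\rm SF}$. The Bertsch parameter is defined by $P(\mu,\mu)=2\xi^{-3/2}P_0(\mu)$, and our bound on it holds for each $\mu>0$.

We call $\eta_c$ the point where $g_{\rm SF}$ reaches 1.

For $\eta_\beta<\eta<\eta_\alpha$ the pressure exceeds that of both reference states, and hence that of any mixture of them. The densities $(n_\uparrow,n_\downarrow)$ form a subgradient of $P$, so that

$$
n_\downarrow(\eta-\eta_\beta)\ge P(1,\eta)-P_0(1)>0,\qquad
(n_\uparrow-n_\downarrow)\frac{1-\eta}2\ge P(1,\eta)-P(\bar\mu,\bar\mu)>0 .
$$

Every ground state in this interval thus has $0<n_\downarrow<n_\uparrow$. The next two sections establish our main result:

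$$
\boxed{\ \xi>0.206,\qquad -1\le\eta_\beta<-0.60,\qquad -0.412<\eta_c<\eta_\alpha .\ }\tag{4}
$$

## 3. The N+M body problem

### 3.1 An inequality for the interaction energy

Let $\Psi$ be a normalized eigenstate of the lattice translations; the ground state can be chosen of this kind. Its one-body density matrices $n_\sigma$ are diagonal in momentum, with entries $n_{k\sigma}\in[0,1]$. Its interaction energy is $-uVD$, where $D=\|\psi_\downarrow(0)\psi_\uparrow(0)\Psi\|^2$. For $b\ge0$ define

$$
F_\pm(n)=\sqrt{n+b^2n^2}\pm bn,\qquad\text{so that}\qquad F_+(n)F_-(n)=n .
$$

We shall show that

$$
2\sqrt D\le\frac1V\sum_k\big[F_-(n_{k\uparrow})+F_+(n_{k\downarrow})\big].\tag{5}
$$

Assume $D>0$, let $\Phi=\psi_\downarrow(0)\psi_\uparrow(0)\Psi/\sqrt D$, and introduce the matrix

$$
M_{kk'}=\langle\Phi|c_{k'\downarrow}c_{k\uparrow}|\Psi\rangle .
$$

If $e$ is the vector with all entries equal to $V^{-1/2}$, then $\sqrt D=\langle e|M|e\rangle$.

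The Pauli principle enters through the operator norm $\|\sum_ky_kc_{k\sigma}\|=\|y\|$. For any vectors $x,y$ it gives

$$
|\langle x|M|y\rangle|\le\|y\|\,\Big\|\sum_k\bar x_kc_{k\uparrow}\Psi\Big\|=\|y\|\,\langle x|n_\uparrow|x\rangle^{1/2}.
$$

Anticommuting the two annihilation operators gives the same bound with the species exchanged. Hence, as matrices,

$$
MM^\dagger\le n_\uparrow,\qquad M^\dagger M\le n_\downarrow .\tag{6}
$$

Write the singular value decomposition $M=\sum_im_i|x_i\rangle\langle y_i|$. Since $m_i^2=F_-(m_i^2)F_+(m_i^2)$,

$$
2\sqrt D\le\sum_i2m_i|\langle e|x_i\rangle\langle y_i|e\rangle|\le\langle e|F_-(MM^\dagger)|e\rangle+\langle e|F_+(M^\dagger M)|e\rangle .\tag{7}
$$

The functions $F_\pm$ preserve matrix inequalities, that is, they are operator monotone in Löwner's sense [11]. Indeed $n/(n+t)=1-t/(n+t)$ has this property, and

$$
F_-(n)=\frac1\pi\int_0^{1/b^2}\frac n{n+t}\sqrt{\frac{1-b^2t}{t}}\,dt,\qquad F_+(n)=F_-(n)+2bn .
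$$

Inserting (6) in (7) proves (5).

For $b=0$, the right-hand side of (5) contains the square roots familiar from Müller's density-matrix functional [12]. The step (7) parallels the use of the singular value decomposition in [9,10], where it is applied to the many-body wave function. Here it is applied to the one-body matrix $M$.

We now make (5) linear in the occupation numbers. Fix $\nu\ge0$, and put $\Delta=u\sqrt D$ and $b=\nu/2\Delta$. Since $-uD=\Delta^2/u-2\Delta\sqrt D$, we obtain

$$
-uD\ge\frac{\Delta^2}u-\frac1V\sum_k\Big[S(n_{k\uparrow})-\frac\nu2n_{k\uparrow}+S(n_{k\downarrow})+\frac\nu2n_{k\downarrow}\Big],
$$

with $S(n)=\sqrt{n(\Delta^2+\nu^2n/4)}$. For $t>0$ we have $2S(n)\le tn+(\Delta^2+\nu^2n/4)/t$. The choice $2t=(\sqrt w+\sqrt{w+\nu})^2$, with $w\ge0$ and $w+\nu>0$, yields

$$
S(n)\le\Big(w+\frac\nu2\Big)n+\Delta^2G_\nu(w),\qquad G_\nu(w)=\frac1{(\sqrt w+\sqrt{w+\nu})^2}.
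$$

Therefore, for any such weights $w_{k\sigma}$,

$$
uD\le\frac1V\sum_k\big[w_{k\uparrow}n_{k\uparrow}+(w_{k\downarrow}+\nu)n_{k\downarrow}\big]\tag{8}
$$

provided that

$$
\frac1V\sum_k\big[G_\nu(w_{k\uparrow})+G_\nu(w_{k\downarrow})\big]\le\frac1u .\tag{9}
$$

This conclusion is trivially true when $D=0$.

Below, the weights are continuous functions $w_\sigma(\epsilon_k)$ with $w_\sigma(\epsilon)=\epsilon+O(1)$. As $V\to\infty$, the sum in (9) tends to an integral. Its difference with (2) has an integrand that is $O(k^{-2})$ at small $k$ and $O(k^{-4})$ at large $k$, uniformly in $\ell$. By dominated convergence, (9) holds for all small $\ell$, and then for all large $V$, as soon as

$$
I\equiv\int_0^\infty\Big[\frac12-k^2G_\nu\big(w_\uparrow(k^2)\big)-k^2G_\nu\big(w_\downarrow(k^2)\big)\Big]dk>0 .\tag{10}
$$

### 3.2 The balanced gas

Take $\mu_\uparrow=\mu_\downarrow=\lambda^2<1$, $\nu=0$ and $w_\sigma(\epsilon)=\max(\epsilon,1)-\lambda^2$. Inequality (8) gives

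$$
\langle\Omega\rangle\ge\sum_{k,\sigma}\big[\epsilon_k-\max(\epsilon_k,1)\big]n_{k\sigma}\ge-2\sum_k(1-\epsilon_k)_+ ,
$$

where $x_+=\max(x,0)$. The pressure is thus at most that of two ideal gases of chemical potential 1.

Since $G_0(w)=1/4w$, condition (10) reads

$$
\frac1{3(1-\lambda^2)}+\lambda\,\mathrm{artanh}\,\lambda<1 .
$$

For $\lambda=0.623$ the two terms are smaller than $0.5448$ and $0.4548$, so the condition is met. Rescaling with (3), we find $P(\mu,\mu)\le2P_0(\mu/\lambda^2)$ for every $\mu>0$. In other words,

$$
\xi\ge\lambda^{10/3}>0.206,\qquad \eta_c\ge2^{3/5}\lambda^2-1>-0.412 .\tag{11}
$$

### 3.3 The fully polarized gas

Now take $\mu_\uparrow=1$, $\mu_\downarrow=-\nu$, $w_\uparrow(\epsilon)=(\epsilon-1)_+$ and $w_\downarrow(\epsilon)=\epsilon$. The minority terms cancel, and (8) gives

$$
\langle\Omega\rangle\ge-\sum_k(1-\epsilon_k)_+\,n_{k\uparrow}\ge-\sum_k(1-\epsilon_k)_+\equiv\Omega_0 .\tag{12}
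$$

But $\Omega_0$ is the grand potential of the polarized Fermi sea. Whenever (9) holds, this sea is therefore an exact ground state of the interacting system.

The integral $I$ increases strictly with $\nu$. At $\nu=1$ it equals

$$
\int_0^1\Big(\frac14-k^2\Big)dk+\int_1^\infty\Big[\frac14-k^2\big(k-\sqrt{k^2-1}\big)^2\Big]dk+\int_0^\infty\Big[\frac14-k^2\big(\sqrt{k^2+1}-k\big)^2\Big]dk .
$$

Substituting $k=\cosh t$ in the second integral and $k=\sinh t$ in the third, we get

$$
\begin{aligned}
I&=-\frac1{12}-\frac14\int_0^\infty(2e^{-2t}+e^{-4t})\sinh t\,dt+\frac14\int_0^\infty(2e^{-2t}-e^{-4t})\cosh t\,dt\\
&=-\frac1{12}-\frac{11}{60}+\frac4{15}=0 .
\end{aligned}
$$

Hence $I>0$ for every $\nu>1$, which proves that

$$
\eta_\beta\ge-1 .\tag{13}
$$

This result has three further consequences.

First, (12) holds in every particle-number sector. Adding any number $N_\downarrow$ of impurities to the Fermi sea thus lowers its energy by at most $\nu N_\downarrow E_F$, for every $\nu>1$, once $\ell$ is small and $V$ is large. In particular, the polaron energy is at least $-E_F$ in the zero-range limit.

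Second, (3) and (13) give $P(\mu,-\mu)=P_0(\mu)$ for all $\mu>0$. The energy density, which is the Legendre transform of $P$, then obeys

$$
\mathcal E(n_\uparrow,n_\downarrow)\ge\tfrac35(6\pi^2)^{2/3}\,|n_\uparrow-n_\downarrow|^{5/3}.
$$

The gas has at least the energy of an ideal gas formed by its excess atoms.

Third, the whole equation of state is bounded. Section 3.2 gives $P(\mu,\mu)\le P_0(3.4\mu)$. For $|\eta|\le1$, put $x=(1-\eta)/2$, $y=(1+\eta)/2$ and $z=x+3.4y$. The point $(1,\eta)$ is the convex combination of $(z,-z)$ and $(z,z)/3.4$ with weights $x/z$ and $3.4y/z$. Hence $P(1,\eta)\le P_0(z)$, that is,

$$
g(\eta)\le(2.2+1.2\,\eta)^{5/2}.\tag{14}
$$

## 4. The N+1 body problem

It remains to show that $g(-0.60)>1$. We use Chevy's trial state [1], with a closed-form estimate of its energy and a proof that it lowers the energy per unit volume.

We work on the infinite lattice, in the Fock space of particle and hole excitations of the majority sea $|{\rm FS}\rangle=|\epsilon_k<1\rangle$. Let $a^\dagger(v)=\int_kv(k)a_k^\dagger$ create a majority atom. In the frame of the impurity [13], at zero total momentum, the Hamiltonian measured from the sea is

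$$
h=K+\epsilon_Q-u\,\psi^\dagger\psi,\qquad\psi=\int_ka_k .\tag{15}
$$

Here $K$ is the sum of $|\epsilon_k-1|$ over the excitations and $Q$ is their total momentum.

Fix a smooth radial function $0\le\zeta\le1$ that vanishes for $|k|\le2$ and equals 1 for $|k|\ge3$, and put $f=\zeta/2\epsilon_k$. Call *admissible* an even polynomial $X$, with fixed coefficients, in $a^\dagger(f)$ and in finitely many operators $a^\dagger(v_i)$ and $a(w_j)$. The functions $v_i$ and $w_j$ are smooth, independent of $\ell$, and compactly supported in $|k|>1$ and $|k|<1$ respectively. The appendix proves that, for admissible $X$,

$$
\limsup_{\ell\to0}\,\langle{\rm FS}|X^\dagger(h+\nu)X|{\rm FS}\rangle<0\quad\Longrightarrow\quad g(-\nu)>1 .\tag{16}
$$

Take $X=1+\int_k\int_q\phi(k,q)\,a_k^\dagger a_q$ with real functions

$$
\phi(k,q)=f(k)\chi(q)+\sum_iv_i(k)w_i(q),
$$

where $\chi$ is one of the hole functions. Integrals over $k$ and $q$ now run outside and inside the sea. Set $W=\epsilon_k-\epsilon_q+\epsilon_{k-q}+\nu$, which is at least $\nu$.

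The one-hole component of $\psi X|{\rm FS}\rangle$ has amplitude $Z(q)=1+\int_k\phi$. We discard the other components, which can only lower the energy, and use $uZ^2\ge2\chi Z-\chi^2/u$. This gives

$$
\langle X^\dagger(h+\nu)X\rangle\le\nu-2\int_q\chi+\int_q\chi^2\tau_\ell+\int_k\int_qW\Big(\phi-\frac\chi W\Big)^2,\qquad
\tau_\ell(q)=\frac1u-\int_k\frac1W .\tag{17}
$$

With $p_i(k)=\sin(k_i\ell)/\ell$, the dispersion satisfies

$$
\epsilon_{k+k'}=\epsilon_k+\epsilon_{k'}+\sum_i\Big[2p_i(k)p_i(k')-\frac{\ell^2}2\epsilon_i(k)\epsilon_i(k')\Big].\tag{18}
$$

Consequently $1/W-1/2\epsilon_k$ is $O(k^{-3})$ at large $k$, and its even part is $O(k^{-4})$, uniformly in $\ell$ and $q$. By dominated convergence, the right-hand side of (17) tends to its continuum value. In this limit $W=2k^2-2k\cdot q+\nu$, and $\tau_\ell$ tends to a bounded function $\tau$.

The function $\chi(1/W-f)$ is square integrable with weight $W$. It can therefore be approximated by sums $\sum_iv_iw_i$, which makes the last term of (17) as small as we wish. In the remaining terms, $\chi$ may then be replaced by any square-integrable function.

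The stationary choice $\chi=1/\tau$ leads to the implicit equation of [1], but a constant $\chi$ is enough for us. Let $B/4\pi^2$ be the average of $\tau$ over the unit ball. Since $\int_q1=1/6\pi^2$, a suitable constant makes (17) negative whenever

$$
B<\frac2{3\nu}.\tag{19}
$$

To evaluate $B$, put $s^2=\nu/2$ and expand $1/W$ in powers of $k\cdot q/(k^2+s^2)$. Odd powers average to zero, and the average of $(k\cdot q)^{2j}$ is $3k^{2j}/[(2j+1)(2j+3)]$. With $t=1/k$ we find

$$
B=1+s\arctan s-\sum_{j\ge1}\frac3{(2j+1)(2j+3)}\int_0^1\frac{t^{2j-2}\,dt}{(1+s^2t^2)^{2j+1}} .
$$

By Jensen's inequality in the variable $t^2$, the $j$-th integral is at least

$$
\frac1{2j-1}\Big(1+\frac{2j-1}{2j+1}s^2\Big)^{-2j-1}.
$$

For $\nu=0.60$ we have $s\arctan s\le s^2-s^4/3+s^6/5=0.2754$. Keeping three terms of the sum, we obtain

$$
B\le1.2754-\frac1{5\,(1.1)^3}-\frac1{35\,(1.18)^5}-\frac1{105\,(17/14)^7}<1.1104<\frac{10}9 .
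$$

Condition (19) holds, so $g(-0.60)>1$ and $\eta_\beta<-0.60$.

Finally, $g=g_{\rm SF}$ requires $g_{\rm SF}\ge1$, so $\eta_\alpha\ge\eta_c$. Equality is impossible, because (11) gives $g(\eta_c)\ge g(-0.60)>1=g_{\rm SF}(\eta_c)$. This completes the derivation of (4).

## 5. Trapped system and comparison with experiment

In this section only, we assume universality and the local density approximation. In a harmonic trap, the balanced core ends at a radius $R_\alpha$, the minority cloud at $R_\beta$ and the majority cloud at $R_\uparrow$. The local ratio of the chemical potentials is

$$
\eta(r)=1-\frac{1-\eta(0)}{1-r^2/R_\uparrow^2}.
$$

For an imbalanced cloud with a balanced core, one recovers the relation of [1,2], and (4) bounds it:

$$
\frac{R_\beta^2-R_\alpha^2}{R_\uparrow^2-R_\alpha^2}=\frac{\eta_\alpha-\eta_\beta}{1-\eta_\beta}>1-\frac{1.412}{1.60}>0.11 .
$$

The fit of the MIT data in [1] gives about $0.32$ for this ratio. A cloud in which the core touches the polarized rim directly cannot be in local bulk equilibrium at zero temperature.

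The lower bound on $\eta_\beta$ also guarantees a fully polarized rim of definite size:

$$
1-\frac{R_\beta^2}{R_\uparrow^2}=\frac{1-\eta(0)}{1-\eta_\beta}\ge\frac{1-\eta(0)}2 .
$$

## 6. Conclusion

The existence of the fully polarized phase and of a partially polarized phase follows from the Hamiltonian alone. The threshold between them lies in the interval $[-1,-0.60)$, whatever the tendency of the impurities to bind, and the Bertsch parameter exceeds $0.206$.

These bounds are not sharp: the accepted numerical values are $-0.616$ for the single polaron and $0.37$ for $\xi$. We have not proved that the continuum limit is unique, nor that $\eta_\alpha<1$, which would amount to a pairing gap. Our method also does not tell whether the intermediate phase is normal or superfluid.

## 7. Appendix: from one impurity to a finite density

We prove (16). It is known that a state whose energy can be lowered locally does not minimize the energy density [14]. Here we need a gain that survives the limit $\ell\to0$. All constants below are uniform for small $\ell$.

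### 7.1 Continuity of the energy

For a vector $\Xi$ with at most $r$ excitations, put $\|\Xi\|_*=\|(1+K)\Xi\|$. We first show that for two such vectors $\Xi,\Theta$ and $\Psi=a^\dagger(f)\Xi+\Theta$,

$$
|\langle\Psi|h|\Psi\rangle|\le C_r\big(\|\Xi\|_*+\|\Theta\|_*\big)^2 .\tag{20}
$$

We may assume $\|\Xi\|_*+\|\Theta\|_*=1$. We use three facts.

- Since $\sqrt\epsilon$ is subadditive, $p_i(Q)^2\le\epsilon_Q\le C_r(1+K)$ on these vectors.
- For bounded $w$ supported outside the sea, $\|a(w)\Xi\|\le C_r\|w\|_\infty\|\Xi\|_*$. This follows from the Cauchy–Schwarz inequality, because $\int_{\epsilon>1}\epsilon^{-2}$ is bounded. Since the sea has bounded density, $\psi\Xi$ and $\psi\Theta$ are also $O(1)$.
- We have $\|f\|=O(1)$, and both $\int f$ and $\int f\zeta$ equal $1/u+O(1)$.

Let $h_0=K+\epsilon_Q$. By (18),

$$
h_0\,a^\dagger(f)\Xi=a^\dagger(\zeta)\Xi+2\sum_ia^\dagger(p_if)\,p_i(Q)\Xi+a^\dagger(f)(h_0-1)\Xi-\frac12\sum_ia^\dagger(\ell^2\epsilon_if)\,\epsilon_i(Q)\Xi .
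$$

The last two terms are $O(1)$ in norm, because $\ell^2\epsilon_i\le4$. For the first two we use

$$
\langle a^\dagger(f)\Xi\,|\,a^\dagger(w)\Xi'\rangle=\langle f|w\rangle\langle\Xi|\Xi'\rangle-\langle a(w)\Xi\,|\,a(f)\Xi'\rangle .
$$

The functions $\zeta$ and $p_if$ are bounded, and $\langle f|p_if\rangle=0$ by parity. As $h_0\Theta=O(1)$, we obtain $\langle\Psi|h_0|\Psi\rangle=\|\Xi\|^2/u+O(1)$.

On the other hand,

$$
\psi\Psi=\Big(\int f\Big)\Xi-a^\dagger(f)\psi\Xi+\psi\Theta=\frac\Xi u+O(1).
$$

Since $u$ is bounded, $u\|\psi\Psi\|^2=\|\Xi\|^2/u+O(1)$. The divergent terms cancel, which proves (20).

For a one-particle function written as $v=zf+v'$, with $z$ a number, set $[v]=|z|+\|(1+\epsilon)v'\|$. Consider a product of creation and annihilation operators of modes $v_1,\dots,v_r$, applied to $|{\rm FS}\rangle$. By Wick's theorem and $a^\dagger(f)^2=0$, this vector has the form $a^\dagger(f)\Xi+\Theta$, with

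$$
\|\Xi\|_*+\|\Theta\|_*\le C_r\prod_i[v_i].
$$

By (20) and polarization, the matrix element of $h$ between two such vectors is at most a constant times the product of all the $[v_i]$ involved.

### 7.2 A local dressing operator

Under the hypothesis of (16), there is $c>0$ such that the normalized vector $X|{\rm FS}\rangle/\|X|{\rm FS}\rangle\|$ has $\langle h+\nu\rangle\le-3c$ for all small $\ell$.

Orthonormalize $f$ together with bases of the spans of the $v_i$ and of the $w_j$. Their Gram matrix has a nonsingular limit, so the resulting modes $e_1,\dots,e_d$ have bounded $[e_j]$. Each mode lies entirely inside or entirely outside the sea.

The operators of these modes generate a full matrix algebra, which acts irreducibly on a space of dimension $2^d$ containing $|{\rm FS}\rangle$ and $X|{\rm FS}\rangle$. This algebra therefore contains an even unitary $U$ that maps $|{\rm FS}\rangle$ to the normalized trial state. It is a polynomial of degree at most $2d$ in the $a(e_j)$ and $a^\dagger(e_j)$, with coefficients bounded in terms of $d$.

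Let $\theta_R(x)=\theta(x/R)$, with $R\ge1$, be a smooth cutoff equal to 1 for $|x|\le R$ and to 0 for $|x|\ge2R$. The modes are smooth in momentum, and $|\nabla_k^2f|\le Ck^{-4}$. Hence $\|(1+\epsilon)\,x^2e_j\|$ is bounded, where $x^2$ acts in position space.

The function $(1-\theta_R)/x^2$ and its first two derivatives are $O(R^{-2})$. The discrete Leibniz rule then gives

$$
\|(1+\epsilon)(1-\theta_R)e_j\|=O(R^{-2}).
$$

Orthonormalizing the $\theta_Re_j$ thus produces modes $\tilde e_j$ supported in $|x|\le2R$, with $[\tilde e_j-e_j]=O(R^{-2})$.

Let $\tilde U$ be the same polynomial as $U$, evaluated on the $\tilde e_j$. It is an even unitary, since the anticommutation relations are unchanged. Replacing the modes one factor at a time and using Section 7.1, we see that the energy changes by $O(R^{-2})$. For $R$ large and independent of $\ell$,

$$
\langle{\rm FS}|\tilde U^\dagger(h+\nu)\tilde U|{\rm FS}\rangle\le-2c .\tag{21}
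$$

### 7.3 Many impurities

Choose $\gamma(y)\ge0$ supported in $|y|\le R$, with $\sum_y\gamma(y)^2=1$ and kinetic energy $O(R^{-2})$. Let $\tilde U_y$ be the translate of $\tilde U$ to site $y$, and let $d_y^\dagger=\ell^{3/2}\psi_\downarrow^\dagger(y)$. The operator

$$
A=\sum_y\gamma(y)\,d_y^\dagger\,\tilde U_y
$$

acts in a ball of radius $3R$. It is an isometry on states with no minority atom in that ball.

At $\mu_\uparrow=1$ and $\mu_\downarrow=-\nu$, applying $A$ to the sea changes the grand potential by

$$
\delta\Omega=\langle K-u\psi^\dagger\psi\rangle+\nu+\ell^{-2}\sum_\delta\big(1-\Gamma_\delta\langle\cos Q\cdot\delta\rangle\big).
$$

The averages are taken in $\tilde U|{\rm FS}\rangle$, the vector $\delta$ runs over the six nearest neighbours, and $\Gamma_\delta=\sum_y\gamma(y)\gamma(y+\delta)\le1$.

Since $1-\Gamma t\le(1-t)+(1-\Gamma)$ for $t,\Gamma\le1$, the last sum is at most $\langle\epsilon_Q\rangle$ plus the kinetic energy of $\gamma$. By (21), increasing $R$ if necessary, $\delta\Omega\le-3c/2$.

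Now $\delta\Omega$ is the expectation in the sea of the local operator $A^\dagger[\Omega,A]$. At fixed $\ell$ it is the limit of its finite-volume values, which are thus below $-c$ for large $V$.

In a large box, place $J\ge V/(9R)^3$ translates of $A$ with centres at least $7R$ apart. The state $A_1\cdots A_J|{\rm FS}\rangle$ is normalized. Each hopping or on-site term of $\Omega$ meets at most one of the balls and commutes with the operators $A_i$ of the others, which then drop out of its expectation value. The changes of grand potential therefore add exactly, and

$$
\langle\Omega\rangle\le\Omega_0-\frac{cV}{(9R)^3}.
$$

As $c$ and $R$ do not depend on $\ell$, we conclude that $P(1,-\nu)\ge P_0(1)+c/(9R)^3$. This proves (16).
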